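\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The largest Purcell factor of a plasmonic antenna,\\ and a finned antenna that reaches it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Purcell factor that an antenna made of a given metal can offer to an emitter at a small distance $d$. The optimum is found in closed form, to leading order in $d$, for the full Maxwell equations and arbitrary shapes. It is reached by a dielectric bead surrounded by thin radial fins. With silica it is more than twice what any patch antenna on a flat spacer can give. For gold at 630~nm and $d=15$~nm, where patch antennas gave 80, an exact solution gives about 2100. The optimal rate is compatible with the radiation pattern of any given antenna and, for gold, with a radiative rate growing as $d^{-2.72}$. No antenna of bounded size achieves the $d^{-3}$ radiative growth allowed by the material-loss bound. All results are theoretical.
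\end{abstract}

\maketitle

A room-temperature single-photon source needs a structure that speeds up the decay of a spectrally broad emitter and directs its light. Metallic antennas suit this task because their Purcell factor $F$ \cite{Purcell} comes from confinement rather than from a sharp resonance. Following a proposal of Esteban \emph{et al.} \cite{Esteban}, Belacel \emph{et al.} placed quantum dots in a gold patch antenna, $d=15$~nm from the metal, and obtained $F$ up to 80 and directional emission \cite{Belacel}. Silver nanocube patches with thinner gaps then exceeded $F=1000$ with an efficiency above 0.5 \cite{Akselrod}, and values above $10^8$ have been calculated for atomic-scale slots \cite{He}. Since $F$ can grow as $d^{-3}$, designs must be compared for a given metal and a given distance.

In this form the problem was posed by Miller \emph{et al.} They bounded both the total and the radiative rate by multiples of $d^{-3}|\chi|^2/\im\chi$, where $\chi=\ep-1$ \cite{Miller}. They reached the first bound only at the surface-plasmon frequency, and found common antennas far below the second. Later bounds include bandwidth, radiation loss and reactive or local power balance \cite{Shim,Kuang,Molesky,Chao}. Numerically optimized metallic cavities come within a factor of about 4 of the bound for a single polarization \cite{Yao}. To our knowledge, the optimum itself has remained unknown away from the plasmon frequency.

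In this work we find that optimum for small $d$, by proving an upper bound and constructing an antenna that meets it. We solve the antenna exactly at finite size. We then show that the optimal rate can be combined with any radiation pattern that an antenna can produce, and we bound the radiative rate from both sides.

The emitter is a dipole along $z$ at the origin. It lies in a lossless spacer $Z$ of permittivity $\ep_c\ge1$. The spacer is either a \emph{bead} $r<d$ or a \emph{flat layer} $|z|<d$, $r<R_1$, with $R_1$ fixed. Outside $Z$, a ball of fixed radius $R\ge R_1$ contains vacuum and materials from a fixed finite list, in any measurable arrangement. Beyond it there is vacuum, and $R$ may be many wavelengths. The materials are local, isotropic and nonmagnetic, with $\im\ep>0$ however small, so weakly absorbing dielectrics are allowed. We write $k_0=\omega/c$ and $k=\sqrt{\ep_c}\,k_0$. As in Ref.~\cite{Belacel}, $F$ is the decay rate divided by that in the bulk spacer material. Its part radiated to infinity is $F_{\rm rad}=\eta F$.

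Let $\chi_m=\ep_m-1$ belong to the material with the largest $\arg\chi$, which we call the metal, and set
\begin{equation}
Q=\frac12\tan\frac{\arg\chi_m}{2}=\frac{|\chi_m|-\re\chi_m}{2\im\chi_m}.
\end{equation}
For a low-loss Drude metal this is the plasmon quality factor of Wang and Shen \cite{Wang}. We assume
\begin{equation}
f_*=\frac{\ep_c+2}{2|\chi_m|}\le1 ,
\end{equation}
which holds for gold and silver with silica in the red and the infrared.

The \emph{finned antenna} is a bead surrounded by $N$ metal wedges, arranged around the $z$ axis like the segments of an orange. The metal fills the part of a shell $d<r<b$ where the azimuth satisfies $0<N\varphi<2\pi f$ modulo $2\pi$. Sectored laminates are familiar from the cylindrical hyperlens \cite{Jacob}. Their use here rests on the fact that the dipole field is everywhere parallel to the fins.

\smallskip
\noindent\textbf{Theorem 1.} \emph{Over all antennas around a bead,}
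\begin{equation}
\lim_{d\to0}\,(kd)^3\sup F=\Phi\equiv\frac{9\ep_c}{2(\ep_c+2)}\,Q .
\label{opt}
\end{equation}
\emph{Finned antennas with $f=f_*$ and large $b/d$ and $N$ come arbitrarily close to $\Phi$. Over all antennas with a flat spacer,}
\begin{equation}
\limsup_{d\to0}\,(kd)^3\sup F\le\tfrac34\left[\zeta(3)-{\rm Li}_3(-\rho)\right]Q,
\label{flat}
\end{equation}
\emph{where $\rho=(\ep_c-1)/(\ep_c+1)$ and ${\rm Li}_3(x)=\sum_{n\ge1}x^n/n^3$.}
\smallskip

For silica, $\ep_c=2.25$, the right-hand sides are $2.38\,Q$ and $1.18\,Q$. In this limit the fins therefore outperform every flat-spacer patch antenna by more than a factor of two, whatever the shape of the patch.

To describe the field we set $\ep_0=1$ and spread a unit dipole uniformly over the ball $r<d$, as a polarization $P_0$. By the mean-value property of the Helmholtz equation, this multiplies the field outside that ball by $h=3j_1(kd)/kd$, which tends to 1. Hence
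\begin{equation}
F=\frac{6\pi\ep_c}{k^3h^2}\im a,\qquad a=\int P_0\cdot E .
\label{Fa}
\end{equation}
The electrostatic field $e$ of the same structure is the square-integrable gradient such that
\begin{equation}
\int(\ep e+P_0)\cdot g=0
\label{weak}
\end{equation}
for every square-integrable gradient $g$. Put $a_0=\int P_0\cdot e$.

Let $\gamma>0$ be the distance from 0 to the convex hull of all the permittivities, and let $\sigma=2\sqrt2\,\gamma/\max|\ep|$. The supplementary material proves that, for small $d$ and with $C$ independent of $d$ and of the arrangement,
\begin{gather}
|a-a_0|\le C\,d^{\sigma/2-3},\label{ret}\\
F_{\rm rad}\le C\,d^{\sigma-3},\label{rad}\\
|a_0-\tilde a_0|\le C\Lambda^{-\sigma}d^{-3}.\label{loc}
\end{gather}
In Eq.~(\ref{loc}), $a_0$ and $\tilde a_0$ belong to any two structures, bounded or not, that coincide for $r<\Lambda d$. It also proves that, in an otherwise axisymmetric antenna, the fins act in the limit $N\to\infty$ exactly as a homogeneous medium
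\begin{equation}
\ep_f=1+f\chi_m .
\label{hom}
\end{equation}
We add such media to the list of materials, which leaves $Q$ unchanged.

We now bound $\im a_0$. The argument is of the type used for composites by Bergman and Milton \cite{Bergman}. It uses the balance of real and reactive power, as in Ref.~\cite{Chao}, and an electrostatic constant like that of Ref.~\cite{Shim}.

Let $e_b$ be the field of the bare spacer, whose permittivity $\ep_b$ is $\ep_c$ in $Z$ and 1 elsewhere. Let $e_\infty$ be the field when the outside of $Z$ is a grounded perfect conductor. Both are real, and so are their responses $a_b$ and $a_\infty$. Set $e'=e-e_\infty$ and $e_b'=e_b-e_\infty$. The gradient $e_\infty$ vanishes outside $Z$ and satisfies $\int(\ep_ce_\infty+P_0)\cdot e_\infty=0$. Taking $g=e_\infty$ in Eq.~(\ref{weak}) thus shows that $e'$ is orthogonal to $e_\infty$.

Define $w=a_\infty-a_0=-\int P_0\cdot e'$. We take $g=\overline{e'}$ in the equation for $e$, and $g=e'$ in the equation for $e_b$. This gives
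\begin{equation}
\bar w=\int\ep|e'|^2,\qquad w=\int\ep_b\,e_b'\cdot e' .
\end{equation}
For the bare spacer the first identity reads $\beta\equiv a_\infty-a_b=\int\ep_b|e_b'|^2$. The second identity and the Cauchy--Schwarz inequality then give $|w|^2\le\beta\int\ep_b|e'|^2$. If $w\ne0$ we can write $\beta/w=\beta\bar w/|w|^2=1+\xi$, with
\begin{equation}
\xi=\Big(\frac{\beta}{|w|^2}\int\ep_b|e'|^2-1\Big)+\frac{\beta}{|w|^2}\int_{\mathbb R^3\setminus Z}\chi|e'|^2 .
\end{equation}
This is a nonnegative combination of 1 and of the listed susceptibilities, so $0\le\arg\xi\le\arg\chi_m$. Since $|1+\xi|^2\ge2|\xi|(1+\cos\arg\xi)$,
\begin{equation}
\im a_0=\beta\,\frac{\im\xi}{|1+\xi|^2}\le\beta Q,
\label{static}
\end{equation}
with equality for $\xi=\chi_m/|\chi_m|$. The bound is trivial if $w=0$. By Eqs.~(\ref{Fa}) and (\ref{ret}), $(kd)^3F\le6\pi\ep_cd^3\beta Q+o(1)$, uniformly over all arrangements.

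For a bead in a uniform medium $\ep$, the field inside is $-P_0/(\ep_c+2\ep)$. Thus $a_\infty=0$ and $\beta=3/[4\pi(\ep_c+2)d^3]$, which gives the upper bound in Eq.~(\ref{opt}).

A flat spacer may be extended to infinity, by Eq.~(\ref{loc}) with $\Lambda=R_1/d$. Between walls of image factor $t$, the dipole has two images of strength $t^n$ at each distance $2nd$. Their total field at the origin is ${\rm Li}_3(t)/(8\pi\ep_cd^3)$. Conducting walls have $t=1$ and bare walls have $t=-\rho$. The difference of the two fields is $\beta$, which gives Eq.~(\ref{flat}).

To reach the bound, surround the bead by the medium (\ref{hom}). Then
\begin{equation}
a_0=-\frac{\beta}{1+2f\chi_m/(\ep_c+2)},
\end{equation}
and $f=f_*$ gives exactly $\xi=\chi_m/|\chi_m|$. By Eqs.~(\ref{ret}) and (\ref{loc}), any antenna that has this medium in $d<r<\Lambda d$ satisfies
\begin{equation}
|(kd)^3F-\Phi|\le C\,(\Lambda^{-\sigma}+d^{\sigma/2}),
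\label{near}
\end{equation}
whatever lies farther out. Taking vacuum there and replacing the medium by sufficiently many fins proves Theorem~1.

The same proof settles the one-sided geometry of Ref.~\cite{Miller}, with the emitter in vacuum and all matter in $z<-d$. Here $Z$ is a half-space and $\beta=1/(16\pi d^3)$. A finned half-space has $w=2\beta/(\ep_f+1)$, so $f=2/|\chi_m|$ gives equality in Eq.~(\ref{static}). For $|\chi_m|\ge2$ the optimum of $(kd)^3F$ is therefore $3Q/8$.

For numerical values we take, at 630~nm, $\ep_m=-11.6+1.26i$ for gold and $-18.1+0.48i$ for silver, interpolated from Ref.~\cite{JC}. Gold then has $Q=10.0$ and, with silica, $\Phi=23.9$. For an empty bead, the leading term of the bound of Refs.~\cite{Miller,Yao} is $(kd)^3F\le|\chi_m|^2/\im\chi_m$. It exceeds the true optimum by about $2|\chi_m|/3$, a factor of 8.5 for gold. The closest earlier design is the solid nanoshell \cite{Enderlein}. For a resonant gold shell on silica, of thickness $0.2\,d$, the electrostatic coated-sphere formula gives $0.84\,\Phi$. The shell shares its response between two modes, whereas the fins put all of it into one.

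The finned antenna can also be solved at finite size, with retardation, in the limit $N\to\infty$. For concentric layers $H_\varphi=u(r)\sin\theta/r$. The quantities $U=r^{-1/2}u$ and $V=r^{1/2}u'/\ep$ are continuous and obey
\begin{equation}
r\frac{d}{dr}\begin{pmatrix}U\\V\end{pmatrix}=
\begin{pmatrix}-1/2&\ep\\ 2/\ep-k_0^2r^2&1/2\end{pmatrix}\begin{pmatrix}U\\V\end{pmatrix}.
\label{ode}
\end{equation}
In each layer $u$ is a combination of $\psi(x)=xj_1(x)$ and $\tilde\psi(x)=xy_1(x)$, with $x=\sqrt\ep\,k_0r$. At the outer radius $b$ the wave is outgoing, which fixes the ratio $Y=V/U$:
\begin{equation}
Y(b)=-1+\frac{(k_0b)^2}{1-ik_0b}.
\label{out}
\end{equation}
In the bead $u=(1+A)\psi+i\tilde\psi$ and $F=1+\re A$. The outward power is proportional to $\im(\bar UV)$. Matching $Y$ at $r=d$ and using $\psi\tilde\psi'-\psi'\tilde\psi=1$, we find, with $x=kd$,
\begin{equation}
F=\im\frac{x/\psi^2}{x\psi'/\psi-\ep_cY(d)},\qquad
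\eta=\frac{\im(\bar UV)_{r=b}}{\im(\bar UV)_{r=d}} .
\label{exact}
\end{equation}

\begin{table}[t]
\caption{Finned antennas on a silica bead, for $d=15$~nm, 630~nm and $N\to\infty$. The entries are hand evaluations of Eqs.~(\ref{ode})--(\ref{exact}), which here give $F=804.5\,\im[1.990-2.25\,Y(d)]^{-1}$.\label{tab}}
\begin{tabular}{lcccccc}
\hline
 & $r$ (nm) & $f$ & $Y(d)$ & $F$ & $\eta$ & $F_{\rm rad}$\\
\hline
Au & 15--100 & 1/6 & $0.890+0.170i$ & 2100 & 0.02 & 43\\[3pt]
Au & 15--30 & 1/6 & $0.800+0.231i$ & 1370 & 0.23 & 320\\
   & 30--60 & 1/3 & & & & \\[3pt]
Ag & 15--30 & 0.105 & $0.899+0.163i$ & 2180 & 0.64 & 1400\\
   & 30--60 & 0.22 & & & & \\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} uses the wavelength, spacer material and distance of Ref.~\cite{Belacel}. The first antenna has $f\simeq f_*$. Its Purcell factor is within about 1\% of $\Phi/(kd)^3=2114$, and is 26 times the largest value of Ref.~\cite{Belacel}. In the other two, a denser outer layer of fins acts as a radiating dipole resonator. With gold, the radiative rate alone is then four times the total rate of that patch. With silver, both rate and efficiency exceed the figures quoted above for nanocubes \cite{Akselrod}, at a several times larger distance from the metal. These comparisons set an ideal structure against experiments.

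We turn to the radiated light. The antennas of Table~\ref{tab} radiate as a dipole, and Eq.~(\ref{rad}) shows that no antenna can keep a fixed efficiency while $F$ grows as $d^{-3}$. The radiative bound of Ref.~\cite{Miller} thus cannot be reached as $d\to0$, even up to a constant factor. The pattern, however, can be chosen freely, and the efficiency can be made to fall slowly.

Fix an antenna $\mathcal A$, made of the listed materials, with an empty pocket around the origin. It may for instance be a directional patch. Let $\mathcal F\ne0$ be the far-field amplitude of a unit $z$ dipole at the origin in $\mathcal A$. Fix also $0<v<1$, and let
\begin{equation}
\delta_0=\re\sqrt{\tfrac14+2\,(1-v+v\ep_m)(1-v+v/\ep_m)} .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $\tau>0$ and $\delta>\delta_0$. There is $C'$ such that, for every small $d$, a core with a bead of radius $d$ can be placed in the pocket of $\mathcal A$ so that}
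\begin{equation}
(kd)^3F\ge\Phi-\tau,\qquad F_{\rm rad}\ge d^{\,2\delta-3}/C' ,
\end{equation}
\emph{and the far field, divided by a complex constant, is within $\tau$ of $\mathcal F$ in every direction.}
\smallskip

The core is a finned bead inside concentric metal shells whose radii form a geometric progression. Such self-similar stacks go back to the nanolens of Li, Stockman and Bergman \cite{Li}. The proof is in the supplementary material. With $v=0.2$, gold has $\delta_0=0.137$ and silver has $\delta_0=0.037$. The radiative rate then grows at least as $d^{-2.72}$ and $d^{-2.92}$, respectively.

The largest emission rate near a given metal is thus given at small distance by Eq.~(\ref{opt}), and reaching it costs nothing in directivity. The results have limits. They assume local permittivities and a centered dipole along $z$, and we have not estimated how many fins are needed in practice. Theorems 1 and 2 are asymptotic, with a small error exponent ($\sigma=0.024$ for gold). They do not certify that the first row of Table~\ref{tab} is optimal at 15~nm, nor do they provide a directional design of that size. The best radiative exponent for gold lies between 2.72 and 2.98, and its exact value remains open.

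\begin{center}\textbf{Supplementary material}\end{center}

Norms are those of $L^2$ on the ball $r<R$, unless marked otherwise. The constants $C$ depend only on $k_0$, $R$, $\ep_c$ and the list of materials, and in the last proof on $\mathcal A$.

A polarization $P$ creates in vacuum the field $GP$, where
\[
G=-\nabla\Delta^{-1}\nabla\!\cdot\ +\ K .
\]
The first term is minus the orthogonal projection onto gradients. The second is a convolution. With $x=k_0r$ and $s=(1-ix)e^{ix}-1$, the matrix $4\pi r^3K(\mathbf r)$ has the eigenvalues $2s$ and $x^2e^{ix}-s$. Since $s'=xe^{ix}$, we have $|s|\le x^2/2$, so
\begin{equation}
|K(\mathbf r)|\le\frac{3k_0^2}{8\pi r}.
\label{K}
\end{equation}
Hence $G$ is bounded. By the Schur test, the norm $\kappa$ of $K$ on $L^2(Z)$ is at most $\frac34(k_0d)^2$ for a bead and $\frac32k_0^2R_1d$ for a flat spacer. We assume $(\ep_c-1)\kappa\le1/2$. This holds for small $d$, and for every bead with $kd\le0.8$, which covers Table~\ref{tab}.

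\smallskip
\noindent\emph{Stability.} We claim that $E=E_i+G\chi E$ has a unique solution, and that
\begin{equation}
\|E\|\le C\|E_i\| .
\label{stab}
\end{equation}
Split $P=\chi E$ into $P_Z$ in the spacer and $P_M$ in the absorbing materials. Where $\chi\neq0$ we have $P/\chi-GP=E_i$. Multiply by $\bar P$, integrate and take the imaginary part, as in Ref.~\cite{Miller}. The radiated power $\im\int\bar P\cdot GP$ is nonnegative, and $\im(1/\chi)\le-1/C$ in the absorbing materials. Therefore
\[
\|P_M\|^2\le C\|P\|\,\|E_i\| .
\]
If $\ep_c=1$ then $P_Z=0$. Otherwise multiply by $\bar P_Z$, integrate and take the real part. The projection contributes a nonnegative term, so
\[
\Big(\frac1{\ep_c-1}-\kappa\Big)\|P_Z\|\le\|E_i\|+\|G\|\,\|P_M\| .
\]
The two inequalities give $\|P\|\le C\|E_i\|$, and hence Eq.~(\ref{stab}). The operator $1/\chi-G$ is bounded below and its adjoint is its complex conjugate, so it is invertible.

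\smallskip
\noindent\emph{Proof of Eqs.~(\ref{ret})--(\ref{loc}).} Over any region, $|\int\ep|e|^2|\ge\gamma\int|e|^2$. By the Lax--Milgram theorem Eq.~(\ref{weak}) has a unique solution $e=-\nabla\phi$, and $\int|e|^2\le\|P_0\|^2/\gamma^2\le Cd^{-3}$.

We follow the method of Piccinini and Spagnolo \cite{PS}. Let $W(r)=\int_{|\mathbf x|>r}|e|^2$. For almost every $r>d$, integration by parts gives
\[
\int_{|\mathbf x|>r}\ep|e|^2=-\oint\overline{(\phi-\phi_r)}\;\ep\,\partial_r\phi .
\]
Here $\phi_r$ is the mean of $\phi$ on the sphere. It may be subtracted because the net flux $\oint\ep\,\partial_r\phi$ is zero. On the sphere, $\oint|\phi-\phi_r|^2\le\frac12r^2\oint|\nabla_T\phi|^2$, where $\nabla_T$ is the tangential gradient. Thus
\[
\gamma W\le\frac{r\max|\ep|}{2\sqrt2}\oint|\nabla\phi|^2 ,
\]
that is, $\sigma W\le-rW'$. Integrating from $d$,
\begin{equation}
W(r)\le C\,(d/r)^\sigma d^{-3}.
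\label{W}
\end{equation}
For two structures, Eq.~(\ref{weak}) gives $a_0-\tilde a_0=\int(\ep-\tilde\ep)\,e\cdot\tilde e$. With Eq.~(\ref{W}) this proves Eq.~(\ref{loc}).

Let $P_s=P_0+\chi e$. We apply the Cauchy--Schwarz inequality on the ball $r<d$ and on the shells $2^jd<r<2^{j+1}d$ up to $R$. Since $\sigma\le2\sqrt2<3$, Eq.~(\ref{W}) gives
\[
\|P_s\|_{L^1}\le C\sum_{2^jd\le R}2^{j(3-\sigma)/2}\le C\,d^{(\sigma-3)/2}.
\]
From $e=(G-K)P_s$ and $E=G(P_0+\chi E)$ we get
\[
E-e=KP_s+G\chi(E-e).
\]
The kernel (\ref{K}) is locally square integrable, so $\|KP_s\|\le C\|P_s\|_{L^1}$. Then Eq.~(\ref{stab}) gives $\|E-e\|\le Cd^{(\sigma-3)/2}$. Multiplying by $\|P_0\|\le Cd^{-3/2}$ proves Eq.~(\ref{ret}). The far-field amplitude is at most $C\|P_0+\chi E\|_{L^1}\le Cd^{(\sigma-3)/2}$, which proves Eq.~(\ref{rad}).

\smallskip
\noindent\emph{Proof of Eq.~(\ref{hom}).} Let $E_h$ be the field of an axisymmetric antenna $\chi_h$ that has the medium $\ep_f$ in a region $D$. Let $E_N$ and $\chi_N$ refer to the antenna with fins in $D$. Several such regions are treated in the same way. By uniqueness, $E_h$ is invariant under reflection in each plane containing the $z$ axis, so it has no azimuthal component.

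The difference $E_N-E_h$ solves the finned problem with the incident field $G(\chi_N-\chi_h)E_h$. In $D$ we have $\chi_N-\chi_h=p(N\varphi)$, where $p$ is bounded and periodic with zero mean. By Eq.~(\ref{stab}), it suffices to show that $G[p(N\varphi)X]\to0$ for $X=E_h1_D$.

Since $G$ is bounded, we may replace $X$ by a smooth approximation, supported off the axis and with no azimuthal component. Then $\nabla\cdot[p(N\varphi)X]=p(N\varphi)\nabla\cdot X$, so
\[
G[p(N\varphi)X]=K[p(N\varphi)X]-\nabla\Delta^{-1}[p(N\varphi)\nabla\cdot X].
\]
Both brackets on the right tend weakly to zero. The operators $K$ and $\nabla\Delta^{-1}$ have weakly singular kernels and are compact, so both terms tend to zero in norm. Hence $E_N\to E_h$ in norm and $\chi_NE_N\to\chi_hE_h$ weakly. It follows that $F$ converges, and that the far field converges uniformly in direction.

\smallskip
\noindent\emph{Proof of Theorem 2.} Consider first the core alone. It has the bead, then the medium $\ep_{f_*}$ up to $\Lambda d$, then alternating metal and vacuum shells up to a radius $r_1$. The shells are periodic in $\ln r$, with period $\ell$ and metal fraction $v$. We fix $\Lambda$, $\ell$ and $r_1$ first, then take $d$ small, and finally take $N$ large. By Eq.~(\ref{near}) we can choose $\Lambda$ so that $(kd)^3F\ge\Phi-\tau/2$ for small $d$. We may assume $\tau<\Phi$.

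Omit for a moment the term $k_0^2r^2$ in Eq.~(\ref{ode}). The mean $M$ of the matrix over a period has eigenvalues with real parts $\pm\delta_0$. The transfer matrix of a period is $\exp[\ell M+O(\ell^2)]$. For small $\ell$, the propagator between $r$ and $r'$ is therefore bounded by a constant times $e^{\delta|\ln(r/r')|}$. The omitted term is integrable in $\ln r$ on $r<r_1$, so Gronwall's inequality preserves this bound. The layer $d<r<\Lambda d$ adds a bounded factor. Hence
\[
|(U,V)|_{r=d}\le{\rm const}\cdot d^{-\delta}\,|(U,V)|_{r=r_1}.
\]
By Eq.~(\ref{out}), $\im(\bar UV)$ at $r_1$ is a fixed positive multiple of $|(U,V)|^2$. Equation~(\ref{exact}) then gives $\eta\ge{\rm const}\cdot d^{2\delta}$. Outside the core, the field $E_h$ is that of a dipole $T$ in vacuum, with $|T|^2$ proportional to $h^2\eta F$. Together with Eq.~(\ref{rad}),
\begin{equation}
{\rm const}\cdot d^{\,2\delta-3}\le|T|^2\le C\,d^{\,\sigma-3}.
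\label{T}
\end{equation}

Now replace the medium by fins and put the core in $\mathcal A$. Write $\chi_h$ and $\chi_N$ for the susceptibility of the core before and after this replacement. Let $E_{\mathcal A}$ be the field that $\mathcal A$ alone scatters from a unit dipole. It is bounded near the origin. Direct substitution shows that $E-E_h-TE_{\mathcal A}$ solves the full problem with the incident field
\[
G\big[(\chi_N-\chi_h)E_h+T\chi_NE_{\mathcal A}\big].
\]
The first term tends to zero as $N\to\infty$, as shown above. The second has norm at most $C|T|r_1^{3/2}$. By Eq.~(\ref{stab}), for large $N$,
\[
\|E-E_h-TE_{\mathcal A}\|\le C|T|\,r_1^{3/2},
\]
with $C$ independent of $r_1$ and $d$. The far field is therefore $T[\mathcal F+O(r_1^{3/2})]$, uniformly in direction. For small $r_1$ this gives the pattern and, with Eq.~(\ref{T}), the bound on $F_{\rm rad}$. Finally, $a$ differs from its value for the isolated core by $O(|T|d^{-3/2})$, which is $o(d^{-3})$ by Eq.~(\ref{T}). Hence $(kd)^3F\ge\Phi-\tau$ for small $d$. $\square$

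\end{document}
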